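# Geometric control and the single-measurement inverse problem for the Moore–Gibson–Thompson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the damping coefficient of the Moore–Gibson–Thompson (MGT) equation from one boundary measurement. Lipschitz stability was known under the multiplier condition. Under a weaker convexity condition, we prove uniqueness and Lipschitz stability in the sharp time, which is half the geometric control time. For an open dense set of initial velocities, we prove Lipschitz stability under the geometric control condition alone. Genericity cannot be dropped: uniqueness can fail for smooth data under geometric control, even with infinite observation time and an arbitrarily short unobserved boundary.

## 1. Known and new results

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain with boundary $\Gamma$ and outer normal $n$. Let $\Gamma_0\subset\Gamma$ be open. For constants $b>0$ and $c\in\mathbb R$, let $u(\alpha)$ solve
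$$
u_{ttt}+\alpha(x)u_{tt}-c^2\Delta u-b\Delta u_t=f,\qquad u|_\Gamma=g,\qquad (u,u_t,u_{tt})|_{t=0}=(u_0,u_1,u_2).
$$
The standard hypothesis on a reference coefficient $\alpha^*\in L^\infty(\Omega)$ is
$$
u(\alpha^*)\in H^3(0,T;L^\infty(\Omega)),\qquad |u_2|\ge\eta>0. \tag{H}
$$
The estimate we seek is
$$
C^{-1}\|\alpha-\alpha^*\|_{L^2}\le\|\partial_n(u(\alpha)-u(\alpha^*))\|_{H^2(0,T;L^2(\Gamma_0))}\le C\|\alpha-\alpha^*\|_{L^2}. \tag{S}
$$

### Previous results

Following Liu and Triggiani [14], Arancibia, Lecaros, Mercado and Zamorano [3] proved (S) for $c^2/b\le\alpha,\alpha^*\le M$. They assume (H) and, for some $x_0\notin\Omega$,
$$
\Gamma_0\supset\{x\in\Gamma:(x-x_0)\cdot n\ge0\},\qquad \sqrt b\,T>\sup_\Omega|x-x_0|. \tag{M}
$$
Their proof normalizes $b=1$ and allows general $g$, although the preprint states the theorem with $g=0$. General $g$ is needed: (H) gives $|u_t(t)-u_1|\ge\eta t/2$ for small $t$, which is impossible in $H_0^1$.

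The recent theorem of Apraiz, Lecaros and Zamorano [2] also uses the multiplier geometry and a sufficiently long time. For a related linear MGT problem, Rodriguez and Palacios [16] obtain Fredholm estimates with partial data and stability with complete data.

For the wave equation, Stefanov and Uhlmann [17] obtain sharp times using convex foliations. Their leaves must avoid the unobserved boundary, and their stability theory involves no reflections.

### The geometric condition

A *ray* is the unit-speed projection $x(t)$ of a generalized bicharacteristic of the wave operator in $\overline\Omega$ [11, §24.3]. A *billiard ray* meets $\Gamma$ only in isolated transversal reflections.

A ray is *observed* at $t_0$ if $x(t_0)\in\Gamma_0$ and $x$ is not affine on any neighbourhood of $t_0$. Rays are affine on intervals without transversal reflections or strictly gliding points. So, on an open time interval, being observed is equivalent to meeting $\Gamma_0$ at a nondiffractive point, where the tangent line does not locally stay in $\overline\Omega$.

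Let $\ell$ be the supremum of the lengths of unobserved rays. The geometric control condition of [4] is $\ell<\infty$. Our conditions are
$$
2\sqrt b\,T>\ell, \tag{G}
$$
$$
\text{there is }\rho\in C^\infty(\overline\Omega)\text{ with }\rho''\ge I\text{ in }\overline\Omega\text{ and }\partial_n\rho\le0\text{ on }\Gamma\setminus\Gamma_0. \tag{C}
$$

### New results

**Theorem 1 (sharp time, all data).** Assume (H), (G) and (C).

(a) If $\alpha\in L^\infty(\Omega)$ and $\partial_n(u(\alpha)-u(\alpha^*))=0$ on $(0,T)\times\Gamma_0$, then $\alpha=\alpha^*$.

(b) Every compact subset of $C(\overline\Omega)$ has a neighbourhood in $L^\infty(\Omega)$ such that (S) holds, with one constant, for all $\alpha$ in that neighbourhood.

**Theorem 2 (geometric control alone, generic data).** Let $N\in\{2,3\}$ and assume (G). Fix $\alpha_0\in C^\infty(\overline\Omega)$ and data such that $u(\alpha_0)\in C^\infty([0,T]\times\overline\Omega)$ and $u_2$ has no zero in $\overline\Omega$.

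For every $M>0$ there is an open dense set $\mathcal G_M\subset H_0^4(\Omega)$ with the following property. If $u_1$ is replaced by $u_1+\psi$ with $\psi\in\mathcal G_M$, then (S) holds, with one constant, for all pairs satisfying
$$
\|\alpha\|_{W^{1,\infty}}\le M,\qquad \alpha^*-\alpha_0\in H_0^3(\Omega),\qquad\|\alpha^*-\alpha_0\|_{H^3}\le M. \tag{1}
$$

The experiment is thus independent of the unknown pair. By Baire's theorem, a dense $G_\delta$ set of $\psi$ works for every $M$. One admissible background is $\alpha_0=1$, $f=0$, $u=e^{-t}$.

**Theorem 3 (sharpness).**

(a) Assume (H) with $\alpha^*\in C(\overline\Omega)$. Suppose a billiard ray of length greater than $2\sqrt b\,T$ misses $\overline{\Gamma_0}$. Then, for all $m$ and $\varepsilon>0$, (S) fails on $\{\alpha^*+h:h\in C_c^\infty(\Omega),\ \|h\|_{C^m}<\varepsilon\}$.

(b) There is a smooth convex $\Omega\subset\mathbb R^2$ with sets $\Gamma_0$ such that $\ell<\infty$, the set $\Gamma\setminus\Gamma_0$ consists of three arbitrarily short segments, and the following holds. For every constant $\alpha$ there are a smooth $\alpha^*\ne\alpha$, arbitrarily close to $\alpha$, and smooth $f,g$ such that the solutions with $(u_0,u_1,u_2)=(0,0,1)$ are smooth and
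$$\partial_nu(\alpha)=\partial_nu(\alpha^*)\quad\text{on }(0,\infty)\times\Gamma_0.$$

### Comparison and limitations

Condition (M) implies (C), with $\rho=|x-x_0|^2/2$. It also implies (G), because $(x-x_0)\cdot\dot x$ increases at rate at least $1$ along an unobserved ray. Two examples with $b=1$ show the gain in time.

* For the unit ball with $\Gamma_0=\Gamma$, (M) requires $T>2$. Theorem 1 requires $T>1$, and stability fails for $T<1$.
* For the unit disk with an unobserved arc shorter than a half circle, (C) holds and $\ell\le4+\pi$. The time in (M) tends to infinity as the arc approaches a half circle.

Uniqueness in Theorem 1 holds in all of $L^\infty$, but we do not claim a stability constant uniform on whole $L^\infty$ balls in the sharp time. The usual borderline cases between (G) and Theorem 3(a) are not decided. The counterexample uses a source $f$, as [3] permits.

## 2. Reduction and quoted tools

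Rescale $x$ so that $b=1$, and let $\kappa$ be the original $c^2/b$. From now on $c,C$ denote positive constants, and unmarked norms are $L^2$ norms. We write $C^jX$ and $L^pX$ for (Bochner) spaces of $X$-valued functions on $[0,T]$. Put
$$\gamma=\alpha-\kappa,\quad\gamma^*=\alpha^*-\kappa,\quad \Box=\partial_t^2-\Delta,\quad \Sigma=(0,T)\times\Gamma_0,\quad \mathcal E=CH_0^1\cap C^1L^2.$$
The MGT operator is $L_\gamma=(\partial_t+\kappa)\Box+\gamma\partial_t^2$. Define
$$
Jw(t)=\int_0^te^{-\kappa(t-s)}w(s)\,ds,\qquad \mathcal D=\partial_t^2J=\partial_t-\kappa+\kappa^2J,
$$
$$P_\gamma=\Box+\gamma\mathcal D,\qquad Q_\gamma=\Box+\gamma\partial_t.$$

For $\gamma\in L^\infty$, the Dirichlet problems for $P_\gamma$ and $Q_\gamma$ are well posed in $\mathcal E$. The energy and hidden regularity estimates give
$$
\|y\|_{\mathcal E}+\|\partial_ny\|_{L^2((0,T)\times\Gamma)}\le C\big(\|y(0)\|_{H^1}+\|y_t(0)\|+\|Q_\gamma y\|_{L^1L^2}\big),\tag{2}
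$$
and likewise for $P_\gamma$.

We also use the usual higher regularity. Suppose the source is in $C^mL^2$, and the derivatives $\partial_t^jy(0)$ computed from the equation lie in $H_0^1$ for $j\le m$ and in $L^2$ for $j=m+1$. Then $\partial_t^jy\in\mathcal E$ for $j\le m$, and $y\in C^{m-1}H^2$.

Let $h=\gamma^*-\gamma$, $R=\partial_t^2u(\alpha^*)$ and $r=\mathcal DR\in L^2L^\infty$. The difference $z=u(\alpha)-u(\alpha^*)$ is the solution of $L_\gamma z=hR$ with zero initial and boundary data. Equivalently, $\Box z+\gamma Jz_{tt}=hJR$. It is obtained by integrating twice in time the solution $w\in\mathcal E$ of
$$
P_\gamma w=hr,\qquad w(0)=0,\qquad w_t(0)=hu_2.\tag{3}
$$
For arbitrary $h\in L^2$, define $S_{\gamma,r}h=\partial_nw|_\Sigma$ by (3). The middle term of (S) is equivalent to $\|S_{\gamma,r}(\gamma^*-\gamma)\|$.

By (2), $S_{\gamma,r}$ is bounded and depends continuously, in operator norm, on $(\gamma,r)\in L^\infty\times L^1L^\infty$. This gives the upper bounds in (S).

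**Lemma 1.** Let $Q_\gamma y=0$ with initial data $(0,hu_2)$. The map $h\mapsto S_{\gamma,r}h-\partial_ny|_\Sigma$ is compact from $L^2(\Omega)$ to $L^2(\Sigma)$.

*Proof.* By approximation, assume $r\in C^1L^\infty$. Then $w-y$ has zero data, and
$$Q_\gamma(w-y)=hr+\gamma(\kappa w-\kappa^2Jw)$$
is $O(\|h\|)$ in $C^1L^2$. So $w-y$ is $O(\|h\|)$ in $H^2((0,T)\times\Omega)$. The normal trace is compact from this space to $L^2(\Sigma)$. ∎

We quote four facts.

**(F1) Rays.** Locally uniform limits of rays are rays [11, §24.3]. Almost every $(x,\xi)\in\Omega\times S^{N-1}$ is *regular*, meaning that it generates a billiard ray for all $t\in\mathbb R$ [8, Ch. 6].

**(F2) Gaussian beams** [15]. Let $x(t)$ be a billiard ray on a neighbourhood of $[-T,T]$, with $x(0)\in\Omega$. There are real Dirichlet solutions of $\Box v_k=0$ with bounded energy and $\|\partial_tv_k(0)\|=1$ such that, for every $\delta>0$,
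$$
\sup_{|t|\le T}\Big(\|v_k(t)\|+\|\nabla_{t,x}v_k(t)\|_{L^2(|x-x(t)|>\delta)}\Big)\to0.
$$

**(F3) Semiclassical measures** ([6, 7], extending [9]). Let $\hbar=\hbar_k\to0$. Let $U_k$ be functions on $\mathbb R\times\Omega$ that vanish on $\Gamma$ and have time frequencies of size comparable to $1/\hbar$. Suppose $U_k$, $\hbar\nabla U_k$, $\hbar\Box U_k$ and $\hbar\partial_nU_k$ are bounded in $L^2$. Extend the interior functions by zero.

Along a subsequence, let $\mu$ and $\nu$ be the semiclassical measures of $U_k$ and $\hbar\partial_nU_k$. Let $\mathsf m$ be the joint measure of $(\hbar\Box U_k,U_k)$. Then $\mu$ is supported in $\{x\in\overline\Omega,\ |\xi|=|\tau|\neq0\}$ and, with $H=-2\tau\partial_t+2\xi\cdot\nabla_x$,
$$
H\mu=-2\operatorname{Im}\mathsf m+\mathcal B\nu,\qquad \mathcal B\nu=\int\frac{\delta_{\varrho^+}-\delta_{\varrho^-}}{|\xi^+-\xi^-|}\,d\nu(\varrho).
$$
The integral is over the hyperbolic and glancing sets, and $\varrho^\pm$ are the characteristic lifts of $\varrho$. At glancing points the quotient is understood as its limit.

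Moreover, suppose a nonnegative measure $\mu$ with such support satisfies $H\mu=F\mu+\mathcal B\nu$, with $F$ real and continuous and $\nu\ge0$. Then $\operatorname{supp}\mu$ is a union of maximal generalized bicharacteristics [7].

**(F4) Tataru's theorem** ([18]; see also [12]). Consider an operator of order $m$ with constant real principal symbol $p(\tau,\xi)$ and bounded lower-order coefficients independent of $t$. Its $H^{m-1}_{\rm loc}$ solutions have unique continuation across smooth hypersurfaces that are strongly pseudoconvex on $\{\tau=0\}$. This condition is automatically satisfied if, for the conormal $\mathbf n$, the polynomial $s\mapsto p((0,\xi)+is\mathbf n)$ has no multiple real root with $(\xi,s)\ne0$. The lower-order coefficients need no smoothness, since they commute with the Gaussian time multiplier in Tataru's estimate and are absorbed.

For $L_\gamma$ and $\mathbf n=(1,e)$, this polynomial is a constant multiple of
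$$is\big(|\xi|^2+2(is)\,\xi\cdot e+(is)^2(|e|^2-1)\big).$$
The root $s=0$ is simple when $\xi\ne0$. A real quadratic in $is$ has no nonreal double root. So (F4) applies whenever $|e|\ne1$.

## 3. Observability in half the control time

**Proposition 2.** Let $2T>\ell$, and let $\gamma$ range over a compact subset of $C(\overline\Omega)$. If $y\in\mathcal E$ has initial data $Y=(y(0),y_t(0))$ with one component zero, then
$$
\|Y\|_{H_0^1\times L^2}\le C\big(\|\partial_ny\|_{L^2(\Sigma)}+\|Q_\gamma y\|_{L^1L^2}+\|Y\|_{L^2\times H^{-1}}\big).
$$

*Proof.* By (2) and compactness, it suffices to treat one $\gamma$ and $Q_\gamma y=0$. If the estimate fails, there are solutions $y_k$ on $t\ge0$ with weakly null initial data of norm one and $\partial_ny_k\to0$ in $L^2(\Sigma)$.

*Step 1: reflection in time.* Extend $y_k$ oddly if $y_k(0)=0$, and evenly otherwise. Put $Z_k=e^{-t^2}y_k$ and $a=\operatorname{sgn}(t)\gamma+4t$. Then
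$$(\Box+a\partial_t)Z_k=-(2+4t^2+2|t|\gamma)Z_k.$$
The energies of $Z_k$ decay rapidly in $t$, uniformly in $k$, and $Z_k\to0$ in $L^2(\mathbb R\times\Omega)$. Multiplying the equation by $Z_k$ gives $\|\nabla Z_k\|^2-\|\partial_tZ_k\|^2\to0$. Hence $\liminf\|\partial_tZ_k\|>0$.

*Step 2: choice of a frequency.* Let $\Pi_j=\beta(2^{-j}D_t)$, where $\beta\in C_c^\infty(\mathbb R\setminus0)$ is real and even and $\sum_j\beta(2^{-j}\tau)^2=1$ for $\tau\ne0$. We have $\|[t,\Pi_j]\|\le C2^{-j}$ and
$$\|([\operatorname{sgn}t,\Pi_j]G)(t)\|\le C(1+2^j|t|)^{-1}\sup_s\|G(s)\|.$$
Therefore $\|(\Box+a\partial_t)\Pi_jZ_k\|^2\le C2^{-j}$ for $j\ge0$.

Fix $I=(-T',T')$ with $\ell/2<T'<T$, and set
$$
\begin{aligned}
N_{kj}&=\|\partial_t\Pi_jZ_k\|^2,\\
E_{kj}&=\|(\Box+a\partial_t)\Pi_jZ_k\|^2+\|\partial_n\Pi_jZ_k\|^2_{L^2(I\times\Gamma_0)},\\
M_{kj}&=\|t\partial_t\Pi_jZ_k\|^2+\|\nabla\Pi_jZ_k\|^2+\|\partial_n\Pi_jZ_k\|^2_{L^2(\mathbb R\times\Gamma)}.
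\end{aligned}
$$
Sum over $j\ge j_0(k)$, where $j_0(k)\to\infty$ sufficiently slowly. Then $\sum N_{kj}\ge c$, $\sum M_{kj}\le C$ and $\sum E_{kj}\to0$. For the last claim, note that the part of $\partial_nZ_k$ with $|t|>T$ contributes only $O(2^{-j})$ on $I$.

So there are $j=j(k)\to\infty$ with $N_{kj}>0$, $M_{kj}\le CN_{kj}$ and $E_{kj}=o(N_{kj})$. Set $\hbar=2^{-j}$ and $U_k=\hbar^{-1}N_{kj}^{-1/2}\Pi_jZ_k$.

Now (F3) applies. The bound on $M_{kj}$ prevents loss of mass at infinity, so $\mu\ne0$. Also $\nu=0$ over $I\times\Gamma_0$. The energy estimate bounds $\hbar\partial_tU_k$ in $L^\infty_{\rm loc}(\mathbb R;L^2)$, so $\mu(\{t=0\})=0$. Since $a$ is continuous elsewhere, $\mathsf m=-ia\tau\mu$. Thus
$$H\mu=2\tau a\mu+\mathcal B\nu.$$

*Step 3: removal of the jump in $a$.* Extend $\gamma$ to a compactly supported continuous function, and let $\gamma_s$ be its mollification at scale $\sqrt s$. Set $\Theta=\int_0^{|t|}\gamma_s(x)\,ds$. Since $|\nabla\gamma_s|\le Cs^{-1/2}$, the function $\Theta$ is locally Lipschitz, and both $\nabla\Theta$ and $a-\Theta_t$ extend continuously across $t=0$.

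Approximating $\Theta$ by smooth functions and using $\mu(\{t=0\})=0$, we get
$$H(e^\Theta\mu)=\big(2\tau(a-\Theta_t)+2\xi\cdot\nabla\Theta\big)e^\Theta\mu+\mathcal B(e^\Theta\nu).$$
By (F3), $\operatorname{supp}\mu$ contains a maximal generalized bicharacteristic. Since $2T'>\ell$, it has a nondiffractive point over $I\times\Gamma_0$. Near that point $\nu=0$, so $\operatorname{supp}\mu$ is locally invariant under the straight-line flow of $H$. It therefore contains points with $x\notin\overline\Omega$, a contradiction. ∎

Proposition 2, Lemma 1 and the continuity of $S_{\gamma,r}$ give the following.

**Corollary 3.** Let $2T>\ell$ and $(\gamma_k,r_k)\to(\gamma,r)$ in $L^\infty\times L^1L^\infty$, with $\gamma\in C(\overline\Omega)$. If $\|h_k\|=1$ and $S_{\gamma_k,r_k}h_k\to0$, then a subsequence of $h_k$ converges in $L^2$ to a unit vector in $\ker S_{\gamma,r}$.

## 4. Proof of Theorem 1

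We show that $S_{\gamma,r}$ is injective on $L^2$ for every $\gamma\in L^\infty$. This gives (a), and (b) then follows from Corollary 3 by contradiction.

As in [17], we combine Tataru's theorem with a short-time Bukhgeim–Klibanov argument [5]. Here the continuation runs along reflected rays.

Suppose $S_{\gamma,r}h=0$ with $h\ne0$. Let $w$ solve (3), and let $z$ be its second time primitive. Put
$$m=\max_{\operatorname{supp}h}\rho,\qquad U=\Omega\cap\{\rho>m\}.$$
Fix $T'\in(\ell/2,T)$ and let $\delta=T-T'$.

### Step 1: $w=0$ on $(0,\delta)\times U$

Enlarge $U$ to an open set $\widetilde U$ by adding small balls centred on $\Gamma_0\cap\{\rho>m\}$. Extend $z$ by zero to $t<0$, and extend $z$ and $\gamma$ by zero outside $\Omega$. Then $z\in H^2_{\rm loc}$ and $L_\gamma z=0$ in $(-\infty,T)\times\widetilde U$.

Define the lower semicontinuous arrival time
$$\mathsf t(x)=\inf\big(\{t<T:(t,x)\in\operatorname{supp}z\}\cup\{T\}\big)\in[0,T].$$
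If a smooth function $\chi$ touches $\mathsf t$ from below at $x_1$, then $|\nabla\chi(x_1)|\le1$. When $\mathsf t(x_1)<T$, this follows from (F4) applied to the surface $t=\chi(x)$. When $\mathsf t(x_1)=T$, $\chi$ has a local maximum at $x_1$.

It follows that $\mathsf t$ is locally $1$-Lipschitz. Indeed, take $B(x_2,2d)\subset\widetilde U$ and $\lambda>1$. Choose a smooth $\zeta$ on $[0,2d)$ with $\zeta(s)=\lambda s$ for $s\le d$, $\zeta'\ge\lambda$, and $\zeta\to\infty$ at $2d$. The minimum of $\mathsf t(x)+\zeta(|x-x_2|)$ can only be attained at $x_2$. So $\mathsf t(x_2)\le\mathsf t(x)+\lambda|x-x_2|$ on $B(x_2,d)$, and we let $\lambda\downarrow1$.

Since $N\ge2$, (F1) shows that for a dense set of $x\in U$ there is a regular $(x,\xi)$ with
$$T|\nabla\rho(x)\cdot\xi|<\rho(x)-m.$$
After reversing $\xi$ if necessary, its ray first meets $\Gamma_0$ at a time $t_0\in(0,T')$.

On $[0,t_0]$ the function $\rho(x(t))$ is convex, because at an unobserved reflection its derivative jumps by $-2(\dot x(t-)\cdot n)\partial_n\rho\ge0$. Hence $\rho(x(t))>m$ there. Cutting the corners gives a path in $\widetilde U$ of length less than $T'$ from $x$ to $x(t_0)$. By continuity $\mathsf t(x(t_0))=T$. Thus $\mathsf t\ge\delta$ on a dense subset of $U$, and so on $U$.

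### Step 2: a Carleman estimate

For $t<\delta$, the function $w(t)$ is supported in $K=\overline{\Omega\cap\{\rho<m\}}$. Critical points of $\rho$ are strict local minima, so none lies in $K\cap\{\rho=m\}$.

Let $\varphi=\rho-t^2/8$. Take a smooth nondecreasing $\chi$ that equals $0$ below $m-2\varepsilon$ and $1$ above $m-\varepsilon$. Put $y=\chi(\varphi)w$ on $(0,\delta)\times\Omega$. For small $\varepsilon$, the support of $y$ lies in
$$\{t<\delta/2,\ \ 3|\nabla\rho|^2-t^2\ge c\}.$$

Set $v=e^{s\varphi}y$, $X=\frac t4\partial_t+\nabla\rho\cdot\nabla$ and $q=|\nabla\rho|^2-t^2/16$. Then
$$e^{s\varphi}\Box y=A_1v+A_2v+sv,\qquad A_1=\Box-s^2q,\qquad A_2=s\big(2X+\Delta\rho-\tfrac34\big).$$
Integration by parts, using $v(0)=0$ and justified by density and (2), gives
$$
\begin{aligned}
s^{-1}(A_1v,A_2v)={}&\iint\Big(\tfrac12v_t^2+2\rho''(\nabla v,\nabla v)-|\nabla v|^2+v\,\nabla\Delta\rho\cdot\nabla v+s^2(Xq+q)v^2\Big)\\
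&-\int_0^\delta\!\!\int_\Gamma\partial_n\rho\,|\partial_nv|^2.
\end{aligned}
$$
The boundary contribution is nonnegative, by (C) and because $\partial_nv=0$ on $\Gamma_0$. Also $Xq+q\ge3|\nabla\rho|^2-t^2$. For large $s$, therefore,
$$\|A_1v\|^2+s\|v_t\|^2+s^3\|v\|^2\le C\|e^{s\varphi}\Box y\|^2.$$
Since $q_t\le0$, we also have $\|v_t(0)\|^2\le-2(A_1v,v_t)$. Together these give
$$
\sqrt s\,\|e^{s\rho}y_t(0)\|^2+s\|e^{s\varphi}y_t\|^2+s^3\|e^{s\varphi}y\|^2\le C\|e^{s\varphi}\Box y\|^2.\tag{4}
$$

### Step 3: absorption

The weight $\chi(\varphi)e^{s\varphi}$ is nonincreasing in $t$. Hence
$$\|\chi(\varphi)e^{s\varphi}Jw\|\le C\|e^{s\varphi}y\|,\qquad \|\chi(\varphi)e^{s\varphi}hr\|\le\|r\|_{L^2L^\infty}\|\chi(\rho)e^{s\rho}h\|.$$
Terms containing derivatives of $\chi$ are supported in $\{\varphi\le m-\varepsilon\}$. Insert (3) into (4) and absorb the terms in $y$ and $y_t$. This leaves
$$(\eta^2\sqrt s-C)\|\chi(\rho)e^{s\rho}h\|^2\le Ce^{2s(m-\varepsilon)}.$$
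Letting $s\to\infty$ shows that $h=0$ where $\rho>m-\varepsilon$. This contradicts the definition of $m$. ∎

## 5. Proof of Theorem 2

We add small high-frequency waves to $u_1$. These force any element of the kernel to have equal integrals along the forward and backward parts of many rays, and hence to vanish.

### 5.1 The exceptional set is closed

Put $\mathcal X=CH^2\cap C^1H^1\cap C^2L^2$ and $\mathcal Y=C^1H^2\cap C^2H^1$. Since $N\le3$, we have $H^1\subset L^4$, and $H^2\subset C(\overline\Omega)$ compactly. Both coefficient classes in (1) are compact in $C(\overline\Omega)$.

Write $r(\gamma^*,\psi)$ for the function $r$ of the perturbed experiment. Then
$$r(\gamma^*,0)=\mathcal D\partial_t^2u(\alpha_0)+\mathcal Dw^0,$$
where $w^0$ solves (3) with coefficient $\gamma^*$, a smooth $r$, and $h=\alpha_0-\alpha^*\in H_0^3$. Higher regularity with $m=3$ shows that $r(\gamma^*,0)$ is bounded in $\mathcal Y$.

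Adding $\psi$ to $u_1$ adds $Jp$ to the solution, where $P_{\gamma^*}p=0$ with data $(\psi,\kappa\psi)$. So
$$r(\gamma^*,\psi)=r(\gamma^*,0)+\mathcal D^2p.$$
The equation gives
$$
\partial_t^2p(0)=\Delta\psi,\qquad\partial_t^3p(0)=(\kappa-\gamma^*)\Delta\psi,\qquad\partial_t^4p(0)=\Delta^2\psi+(\gamma^*)^2\Delta\psi.\tag{5}
$$
Hence
$$\sum_{j\le3}\|\partial_t^jp\|_{\mathcal E}+\|\mathcal D^2p\|_{\mathcal X}\le C\|\psi\|_{H^4}.$$
In particular (H) holds. If $\psi\in C_c^\infty$, higher regularity with $m=4$ gives $\mathcal D^2p\in\mathcal Y$, boundedly in $\gamma^*$.

By (2) and (3), $r$ is Lipschitz in $\gamma^*$ as a map from $L^2$ to $CL^2$. Interpolating with the $CH^2$ bound shows that $(\gamma^*,\psi)\mapsto r$ is continuous into $CL^\infty$.

Call $\psi$ *bad* if there are coefficients satisfying (1), a unit vector $h\in L^2$ and $\lambda\in\mathbb R$ with
$$
\gamma^*-\gamma=\lambda h,\qquad S_{\gamma,r(\gamma^*,\psi)}h=0.\tag{6}
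$$
The value $\lambda=0$ is allowed. By Corollary 3, the bad set is closed. The same corollary, applied to normalized differences of coefficients, shows that (S) holds uniformly if $\psi$ is not bad. It remains to show that the bad set has empty interior.

### 5.2 Three lemmas

**Lemma 4 (regularity of the kernel).** Let $r\in\mathcal Y$ and $\|\gamma\|_{W^{1,\infty}}+\|r\|_{\mathcal X}\le M'$. If $S_{\gamma,r}h=0$, then the solution of (3) satisfies
$$\|h\|_{H^2}+\sum_{j\le2}\|\partial_t^jw\|_{\mathcal E}\le C(M')\|h\|.$$

*Proof.* First let $y\in\mathcal E$ satisfy $Q_\gamma y=G\in C^1L^2$ and $\partial_ny|_\Sigma=0$. We claim:

(i) if $y(0)=0$, then $y_t(0)\in H_0^1$;

(ii) if $y_t(0)\in H_0^1$, then $\Delta y(0)\in L^2$.

In (ii), subtract the homogeneous solution with data $(0,y_t(0))$. This reduces to the case $y_t(0)=0$ and $\partial_ny\in H^1(0,T;L^2(\Gamma_0))$.

Extend $y$ oddly in (i) and evenly in (ii), and put $y^\varepsilon(t)=(y(t+\varepsilon)-y(t-\varepsilon))/(2\varepsilon)$. Fix $T'\in(\ell/2,T)$. The observations of $y^\varepsilon$ on $(0,T')$ are bounded. Also $Q_\gamma y^\varepsilon$ is bounded in $L^1(0,T';L^2)$, since it is $O(1)$ for $t>\varepsilon$ and $O(1/\varepsilon)$ for $t<\varepsilon$.

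The initial data of $y^\varepsilon$ are $(y(\varepsilon)/\varepsilon,0)$ in (i) and $(0,y_t(\varepsilon)/\varepsilon)$ in (ii). They converge in $L^2\times H^{-1}$ to $(y_t(0),0)$ and $(0,\Delta y(0)+G(0))$ respectively. By Proposition 2 they are bounded in $H_0^1\times L^2$. This proves the claim.

Now write $Q_\gamma w=F:=hr+\gamma(\kappa w-\kappa^2Jw)$. The initial derivatives $w_j=\partial_t^jw(0)$ are
$$w_1=hu_2,\qquad w_2=h(r(0)-\gamma u_2),\qquad w_3=\Delta w_1-\gamma w_2+F_t(0).$$
Since $F\in C^1L^2$, (i) gives $h\in H_0^1$. Then $w_t\in\mathcal E$, $w_2\in H_0^1$ and $F\in C^2L^2$, the last because $h$ and $r_{tt}$ lie in $L^4$. Applying (ii) to $w_t$ gives $h\in H^2$ and $w_{tt}\in\mathcal E$.

For the bound, let $\mathsf N=\|h\|_{H^1}+\|h\|_\infty$. Using (2) and only the $\mathcal X$ norm of $r$,
$$\|F\|_{C^2L^2}+\|w_2\|_{H^1}+\|w_3\|_{H^{-1}}\le C\mathsf N.$$
Apply Proposition 2 to $w_{tt}$ minus the homogeneous solution with data $(w_2,0)$. We get $\|w_3\|\le C\mathsf N$, and so $\|h\|_{H^2}\le C\mathsf N$. Finally, $\mathsf N\le\varepsilon\|h\|_{H^2}+C_\varepsilon\|h\|$. ∎

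**Lemma 5 (testing with a beam).** Let $v_k$ be as in (F2). Let $W_k$ be bounded in $\mathcal E$, with $\Box W_k$ bounded in $L^\infty L^2$. Along a subsequence,
$$B_k(t)=\int_\Omega\big(\partial_tW_k\,\partial_tv_k+\nabla W_k\cdot\nabla v_k\big)$$
converges uniformly to a Lipschitz function $B$, and:

(a) for $\phi\in C(\overline\Omega)$, $\int\phi\,\partial_tW_k\,\partial_tv_k\to\frac12\phi(x(t))B(t)$ in distributions on $(0,T)$;

(b) if $\partial_nW_k|_\Sigma=0$ and $x(t_0)\in\Gamma_0$ with $0<t_0<T$, then $B(t_0)=0$.

*Proof.* We omit the index $k$ on $W$ and $v$. The derivative $B_k'=\int\Box W\,v_t$ is bounded, which gives the convergence. Next,
$$\frac d{dt}\int W_tv=\int\big(W_tv_t-\nabla W\cdot\nabla v+\Box W\,v\big).$$
Since $v\to0$ in $CL^2$, this gives (a) for $\phi=1$. Concentration of the beam gives (a) in general.

For (b), choose a smooth $\phi$ vanishing near $\Gamma\setminus\Gamma_0$, with $\partial_n\phi(x(t_0))\ne0$. Let $M_k=\int\nabla\phi\cdot(W_t\nabla v+v_t\nabla W)$. Rellich's identity gives
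$$M_k'=\int_\Gamma\partial_n\phi\,\partial_nW\,\partial_nv+O(1)=O(1).$$
So a subsequence of $M_k$ has a continuous uniform limit $M_\infty$. The local energy identity is
$$\frac d{dt}\int\phi\,(W_tv_t+\nabla W\cdot\nabla v)=\int\phi\,\Box W\,v_t-M_k.$$
In the limit it reads $(\phi(x(t))B)'=\phi(x(t))B'-M_\infty$. Thus $M_\infty=-B\,\frac d{dt}\phi(x(t))$ almost everywhere. The last factor has a nonzero jump at $t_0$, while $M_\infty$ and $B$ are continuous. Hence $B(t_0)=0$. ∎

Call a regular ray *two-sided* if $x(t_+)\in\Gamma_0$ and $x(-t_-)\in\Gamma_0$ for some $t_\pm\in(0,T)$.

**Lemma 6.** The starting points $x(0)$ of two-sided rays are dense in $\Omega$.

*Proof.* Let $F$ be the closure in $\Omega\times S^{N-1}$ of the set of regular points whose rays miss $\Gamma_0$ for $0<t<T$. Limits of unobserved rays are unobserved: near a contact of the limit with $\Gamma_0$, the approximating rays are affine on a fixed interval.

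If $(x,\xi)$ and $(x,-\xi)$ both lay in $F$, (F1) would therefore give an unobserved ray of length $2T>\ell$. So the closed sets $F_x$ and $-F_x$ are disjoint, and they cannot cover the connected sphere. Thus the open set $\{(x,\xi):(x,\xi)\notin F,\ (x,-\xi)\notin F\}$ projects onto $\Omega$. Its regular points are dense in it and generate two-sided rays. ∎

### 5.3 Density

Choose countably many two-sided rays with dense starting points. Add their sufficiently small rational time shifts, keeping the same two reflection points. Enumerate the resulting rays as $x^j$, with beams $v_k^j$, and put $g_k^j=\partial_tv_k^j(0)$. For each $j$, these are weakly null unit vectors concentrating at $x^j(0)$.

Cut off $(1-\Delta_{\mathbb R^N})^{-2}g_k^j$ near $x^j(0)$ and mollify. This gives $\psi_k^j\in C_c^\infty(\Omega)$, bounded in $H^4$ for fixed $j$, with $\Delta^2\psi_k^j-g_k^j\to0$ in $L^2$. Passing to subsequences separately for each $j$, we may assume
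$$\|\Delta^2\psi_k^j-g_k^j\|\le1/k\quad(j\le k),\qquad|(g_k^j,g_k^l)|\le1/k\quad(l<j\le k).$$

Fix $\psi^0\in C_c^\infty(\Omega)$ and $\varepsilon>0$. Choose $\varepsilon_j>0$ with $\sum_j\varepsilon_j(1+\sup_k\|\psi_k^j\|_{H^4})\le\varepsilon$, and set $\psi_k=\sum_{j\le k}\varepsilon_j\psi_k^j$. Then
$$
\|\psi_k\|_{H^4}\le\varepsilon,\qquad(\Delta^2\psi_k,g_k^j)\to\varepsilon_j\quad\text{for each }j.\tag{7}
$$
It suffices to show that some $\psi^0+\psi_k$ is not bad.

Suppose all are bad, with $\gamma_k,\gamma_k^*,h_k,\lambda_k$ as in (6) and solutions $w_k$ of (3). Lemma 4 applies uniformly in $k$. Along a subsequence, $\gamma_k,\gamma_k^*,h_k$ converge uniformly to $\gamma,\gamma^*,h$, and $\lambda_k\to\lambda$. The limits satisfy $\|h\|=1$ and $\gamma^*-\gamma=\lambda h$.

Let $p_k$ be the wave of §5.1 for $(\gamma_k^*,\psi_k)$. The functions $V_k=\partial_t^3p_k$ and $W_k=\partial_t^2w_k$ are bounded in $\mathcal E$. They satisfy $\partial_nW_k|_\Sigma=0$ and
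$$
Q_{\gamma_k^*}V_k=O_{CL^4}(1),\qquad Q_{\gamma_k}W_k=h_k\partial_tV_k+O_{CL^4}(1).\tag{8}
$$
By (5) and the formula for $w_2$, both $\nabla V_k(0)$ and $\nabla W_k(0)$ are bounded in $L^4$, and $\partial_tV_k(0)=\Delta^2\psi_k+O_{L^4}(1)$. A sequence bounded in $L^4$ has uniformly small $L^2$ norm on small balls. Its pairing with the first derivatives of a beam therefore tends to zero.

Fix $j$ and write $x=x^j$. Apply Lemma 5 to $V_k$ and $W_k$ with the beams $\pm v_k^j(\pm t)$, and call the limits $A_\pm$ and $B_\pm$ respectively. Both beams have initial velocity $g_k^j$. By (7) and the preceding paragraph,
$$A_\pm(0)=\varepsilon_j,\qquad B_+(0)=B_-(0).$$
By (8) and Lemma 5, with coefficients evaluated at $x(\pm t)$,
$$2A_\pm'+\gamma^*A_\pm=0,\qquad2B_\pm'+\gamma B_\pm=hA_\pm,\qquad B_\pm(t_\pm)=0.$$
Solving these equations and using $\gamma^*-\gamma=\lambda h$ gives
$$0=B_\pm(0)+\varepsilon_j\,\Phi\Big(\int_0^{t_\pm}h(x(\pm t))\,dt\Big),\qquad\Phi(s)=\frac12\int_0^se^{-\lambda\sigma/2}\,d\sigma.$$
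Since $\Phi$ is strictly increasing, the two integrals of $h$ are equal.

Apply this to the time shifts of one of the original rays. For all small rational $s$,
$$\int_s^{t_+}h(x(t))\,dt=\int_{-t_-}^sh(x(t))\,dt.$$
As $h$ is continuous, differentiation gives $h(x(0))=0$. These points are dense, so $h=0$, contradicting $\|h\|=1$. ∎

## 6. Proof of Theorem 3

### Part (a)

If (S) held on the stated set, linearization and density would give $\|h\|\le C\|S_{\gamma^*,r}h\|$ for all $h\in L^2$.

Parametrize the given ray on a neighbourhood of $[-T,T]$ with $x(0)\in\Omega$, and take its beams $v_k$. Apply (2) to $\chi v_k$, where $\chi=1$ near $\overline{\Gamma_0}$ and $\chi=0$ near $x([-T,T])$. This shows that $\partial_nv_k\to0$ in $L^2((-T,T)\times\Gamma_0)$. Set
$$y_k(t)=a_+(t)v_k(t)-a_-(t)v_k(-t),\qquad a_\pm(t)=\exp\Big(-\frac12\int_0^t\gamma^*(x(\pm s))\,ds\Big).$$
Then $Q_{\gamma^*}y_k\to0$ in $L^2$ and $\partial_ny_k\to0$ in $L^2(\Sigma)$. The initial data of $y_k$ are $(0,2\partial_tv_k(0))$.

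The sequence $h_k=2\partial_tv_k(0)/u_2$ is weakly null and has norm bounded below. By (2) and Lemma 1, $S_{\gamma^*,r}h_k\to0$, a contradiction. ∎

### Part (b)

We superpose waves in thin layers, in the tradition of the counterexamples to unique continuation of Pliś, Cohen and Alinhac–Baouendi [1]. Liao, Lü and Zhang [13] recently showed that geometric control does not imply interior observability with a time-dependent potential. They too correct an error by dividing by a sum of squares. In our problem the error must be divisible by a single time-independent function, the initial velocity.

**Step 1: geometry.** Take a scalene triangle with vertices $V_i$ and angles $\Theta_i$. There are three mutually tangent circles centred at the vertices, with radii $R_i$. They touch at the contact points of the incircle. Round the corners inside $B(V_i,R_i/2)$ to obtain a smooth convex $\Omega$. For small $\varepsilon>0$, put
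$$\varrho_i=e^{-\varepsilon}R_i,\qquad\Gamma_0=\Gamma\cap\bigcup_iB(V_i,\varrho_i).$$
The complement of $\Gamma_0$ consists of three segments of length $O(\varepsilon)$ around the contact points.

An unobserved ray is a polygonal line whose vertices are transversal reflections on these segments. At the contact point on $V_iV_j$, the directions to the other two contact points make signed angles $\Theta_i/2$ and $-\Theta_j/2$ with the inner normal. The reflection law requires two signed angles with sum zero. The possible sums are $\Theta_i$, $-\Theta_j$ and $(\Theta_i-\Theta_j)/2$, and none is zero.

So for small $\varepsilon$ an unobserved ray has at most two reflections, and $\ell\le3\operatorname{diam}\Omega$.

**Step 2: layers.** Near one vertex, drop the index $i$ and use polar coordinates $(\varrho e^y,\theta)$ with $0\le\theta\le\Theta$. For $k\ge k_0$, with $k_0$ large, put
$$\delta_k=2^{-k},\quad\nu_k=3^k\pi/\Theta,\quad\omega_k=\nu_ke^{-\delta_k}/\varrho,\quad\Lambda_k=\nu_k\delta_k^{3/2},\quad I_k=[0.45\,\delta_k,\,0.98\,\delta_k].$$
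Since $3>\sqrt8$, the numbers $\Lambda_k$ grow geometrically.

Let $Y_k$ solve $Y_k''=\nu_k^2(1-e^{2(y-\delta_k)})Y_k$ on $I_k$. Then $e_k=Y_k(y)\sin(\nu_k\theta)$ satisfies $-\Delta e_k=\omega_k^2e_k$ and vanishes on both sides of the sector. We can choose $Y_k>0$ with
$$
Y_k'/Y_k=(1+o(1))\,\nu_k\sqrt{2(\delta_k-y)}\quad\text{uniformly on }I_k.\tag{9}
$$
Indeed, in the variable $s=y/\delta_k$, the function $m=\partial_sY_k/(\Lambda_kY_k)$ solves $m'=\Lambda_k\big(2(1-s)+o(1)-m^2\big)$. Start it at $\sqrt{2(1-s)}$ at the left endpoint. For every small $d>0$, the functions $\sqrt{2(1-s)}\pm d$ are barriers when $k$ is large.

Only consecutive intervals overlap. Their overlap is $y=a\delta_{k+1}$ with $0.90\le a\le0.98$, where (9) gives
$$
\frac d{da}\log\frac{Y_k}{Y_{k+1}}=\frac{\Lambda_k}2\big(\sqrt{2-a}-3\sqrt{1-a}+o(1)\big)\ge c\Lambda_k.\tag{10}
$$
Normalize so that $\max Y_{k_0}=1$ and $Y_{k+1}=Y_k$ at $a=0.94$. By (9) and (10),
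$$\max Y_{k+1}\le Y_k(0.49\,\delta_k)\le e^{-c\Lambda_k}\max Y_k.$$

Fix $\chi\in C_c^\infty((0.45,0.98);[0,1])$ equal to $1$ on $[0.46,0.96]$, and let $\chi_k=\chi(y/\delta_k)$. Derivatives of order $j$ of $\chi_ke_k$ are $O(C_j^kY_k)$. So the sum $h_0=\sum\chi_ke_k$, taken over $k$ and the three vertices, is smooth on $\overline\Omega$. It vanishes on $\Gamma$ and in the disks $B(V_i,\varrho_i)$.

Let $Z_k$ be the union of the two zones $0.90\le a\le0.92$ and $0.96\le a\le0.98$. In each zone one mode has cutoff equal to $1$; call its amplitude $Y$. By (10), the mode being cut off has amplitude at most $e^{-c\Lambda_k}Y$. The sine factor and its derivative do not vanish together. For $k_0$ large, this gives
$$
h_0^2+|\nabla h_0|^2\ge cY^2\quad\text{on }Z_k.\tag{11}
$$

**Step 3: the middle region.** Let $O$ be $\overline\Omega$ minus the three closed disks $\{y\le0.9\,\delta_{k_0}\}$. Choose a smooth $\zeta_0\ge0$ that is positive exactly on $O$. Let $\zeta$ be the product of $\zeta_0$ and the three distances to the lines containing the sides.

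By Sard's theorem, choose $\lambda>0$ such that $-\lambda$ is a regular value of $h_0/\zeta$ on $O\cap\Omega$. Set $h=h_0+\lambda\zeta$. Then $h^2+|\nabla h|^2>0$ on $\overline O$:

* On $O\cap\Omega$, this follows from the choice of $\lambda$.
* On $O\cap\Gamma$, the inward derivative of $\zeta$ is positive. That of $h_0$ is nonnegative, because $3^{k_0}$ is odd.
* On the three bounding arcs, $h$ agrees with $e_{k_0}$ to infinite order.

**Step 4: an exact solution.** Let $\gamma=\alpha-\kappa$, which is constant. Let $\sigma_\omega$ solve
$$\sigma''+\omega^2\sigma+\gamma\mathcal D\sigma=0,\qquad\sigma(0)=0,\qquad\sigma'(0)=1.$$
On bounded time intervals, $|\sigma_\omega^{(j)}|\le C_j(1+\omega)^j$. Define
$$w^0=\sum\sigma_{\omega_k}\chi_ke_k+\lambda\sigma_0\zeta,\qquad E=P_\gamma w^0=-\sum\sigma_{\omega_k}[\Delta,\chi_k]e_k-\lambda\sigma_0\Delta\zeta.$$
Then $w^0$ is smooth, vanishes on $\Gamma$, and has data $(0,h)$. Also $E(0)=0$, and $E$ vanishes outside $\overline O\cup\bigcup Z_k$.

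For a constant $K\ge1$, put
$$q=\frac{E}{2(|\nabla h|^2+Kh^2)},\qquad w=w^0+qh^2,$$
with $q=0$ outside $\overline O\cup\bigcup Z_k$. A direct computation gives
$$P_\gamma w=hr,\qquad r=2Kqh+hP_\gamma q-4\nabla q\cdot\nabla h-2q\Delta h.$$

These functions are smooth away from the circles $y=0$, by (11) and Step 3. On $Z_k$, locally uniformly in $t$, derivatives of order $j$ satisfy
$$\partial^jh=O(C_j^kY),\qquad\partial^jE=O(C_j^ke^{-c\Lambda_k}Y),\qquad\partial^jq=O(C_j^ke^{-c\Lambda_k}/Y),$$
where the last bound uses (11). So the derivatives of $qh^2$ and $r$ are $O(C_j^ke^{-c\Lambda_k})$. Hence $w$ and $r$ are smooth on $[0,\infty)\times\overline\Omega$. Moreover, $w$ vanishes at $t=0$, on $\Gamma$, and in the disks $B(V_i,\varrho_i)$.

We have $w_t(0)=h\vartheta$, where $\vartheta=1+q_t(0)h$ and
$$|q_t(0)h|\le\frac1{2\sqrt K}\,\sup\frac{|E_t(0)|}{(h^2+|\nabla h|^2)^{1/2}}.$$
The supremum, taken over $\overline O\cup\bigcup Z_k$, is finite. Fix $K$ so large that $\vartheta\ge1/2$. Put $\tilde h=h\vartheta\not\equiv0$ and $\tilde r=r/\vartheta$. Then $w$ solves (3) with $\tilde h$, $\tilde r$ and $u_2=1$.

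**Step 5: the two coefficients.** Define
$$R=(\partial_t+\kappa)\Big(t+\int_0^t(t-s)\tilde r(s)\,ds\Big),\qquad u^*=\int_0^t(t-s)R(s)\,ds.$$
Then $\mathcal DR=\tilde r$, and $u^*$ has initial data $(0,0,1)$. For any small $\varepsilon'\ne0$, set
$$\alpha^*=\alpha+\varepsilon'\tilde h,\qquad f=L_{\gamma^*}u^*,\qquad g=u^*|_\Gamma.$$
Thus $u(\alpha^*)=u^*$. By the reduction in Section 2,
$$u(\alpha)-u(\alpha^*)=\varepsilon'\int_0^t(t-s)w(s)\,ds.$$
This vanishes in a neighbourhood of $\Gamma_0$ for all $t\ge0$. ∎
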